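# Compactly Supported Orthonormal Spline Multiwavelets with Symmetry and the Smallest Number of Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$ be a dilation factor and let $m\ge2$. The multiplicity problem for spline wavelets asks how many compactly supported splines of order $m$ are needed to generate an orthonormal wavelet basis of $L_2(\mathbb R)$, with or without symmetry. We solve this problem for all $d$ and $m$. A basis with $s$ generators exists if and only if $d-1$ divides $s$ and $s\ge d+1$. A real-valued one with symmetry exists if and only if $d-1$ divides $s$ and $s\ge d+2$. For dyadic wavelets the smallest numbers are therefore three and four, whatever the smoothness. The construction uses spectral factorization under interpolation constraints. The lower bounds follow from a determinant identity and its reductions modulo $2$ and $3$.

**Keywords:** orthonormal multiwavelets, splines, symmetry, multiplicity, Laurent polynomials, spectral factorization.

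**MSC:** 42C40, 41A15, 11E12.

## 1. Introduction and Main Result

Orthonormality, compact support, smoothness, symmetry and a piecewise polynomial formula are among the properties most often required of a wavelet basis. For constructions combining several of them, see [2–7]. We first fix the terminology needed to ask how many generators it takes to have them all.

Throughout, $d\ge2$ and $m\ge2$ are integers. A *spline of order $m$* is a compactly supported function in $C^{m-2}(\mathbb R)$ that is piecewise polynomial of degree less than $m$. It has finitely many knots, which may lie anywhere. We call $\Psi=[\psi_1,\dots,\psi_s]^T$ an *orthonormal $d$-multiwavelet* if
$$\{d^{j/2}\psi_\ell(d^j\cdot-k):\ j,k\in\mathbb Z,\ 1\le\ell\le s\}$$
is an orthonormal basis of $L_2(\mathbb R)$. As usual for multiwavelets, $\Psi$ *has symmetry* if
$$\psi_\ell(c_\ell-\cdot)=\pm\psi_\ell\quad\text{with}\quad dc_\ell-c_j\in\mathbb Z\quad\text{for all }\ell,j. \tag{1.1}$$
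A vector $\Phi=[\phi_1,\dots,\phi_r]^T$ is an *orthonormal $d$-refinable vector of multiplicity $r$* if the integer shifts of its entries are orthonormal and each entry is a finite linear combination of the $\phi_j(d\cdot-k)$. Symmetry of $\Phi$ is defined as in (1.1).

Refinable splines were classified by Lawton, Lee and Shen [11], and no continuous one has orthonormal shifts. Donovan, Geronimo and Hardin [4, 5] obtained smooth orthonormal piecewise polynomial multiwavelets, including symmetric ones, by intertwining multiresolution analyses. See [6] for recent work in that direction. In these families the multiplicity grows with the smoothness or the degree. Goodman [7] showed that multiplicity three suffices for every order when $d=2$ and symmetry is not required, and Cho and Lai [2] simplified his construction.

To our knowledge, it has remained open whether three is optimal, what happens for other dilations, and whether any fixed multiplicity allows real symmetric splines of every order. The following theorem answers these questions.

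**Theorem 1.** *Let $d\ge2$, $m\ge2$ and $s\ge1$.*

1. *There is an orthonormal $d$-multiwavelet consisting of $s$ splines of order $m$ if and only if $d-1$ divides $s$ and $s\ge d+1$. It can be chosen real-valued. The condition is necessary even among all complex-valued, continuous, compactly supported piecewise polynomials.*
2. *There is a real-valued orthonormal $d$-multiwavelet with symmetry consisting of $s$ splines of order $m$ if and only if $d-1$ divides $s$ and $s\ge d+2$.*
3. *In both cases the multiwavelet can be chosen to have $m$ vanishing moments and to be derived from a real orthonormal $d$-refinable vector of $r=s/(d-1)$ splines of order $m$. In the second case this vector has symmetry.*

Thus the smallest multiplicity $r$ does not depend on $m$:

| | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| no symmetry required | 3 | 2 | 2 |
| real-valued with symmetry | 4 | 3 | 2 |

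Existence for the upper left entry is Goodman's theorem. Our lower bounds do not assume that the wavelets come from a multiresolution analysis.

Section 2 proves sufficiency and item 3, and gives an algorithm and an example. Section 3 proves necessity. Section 4 contains final remarks.

## 2. Proof of Sufficiency and an Algorithm

In this section $\Lambda=\mathbb R[z,z^{-1}]$. For a Laurent polynomial $a=\sum a_kz^k$, put $a^*=\sum\overline{a_k}z^{-k}$. For matrices, $*$ includes transposition. Let $z$ act on functions by $zf=f(\cdot-1)$, write $\check f=f(-\cdot)$, and define
$$[f,g]=\sum_{n\in\mathbb Z}\langle f,z^ng\rangle z^n$$
for compactly supported $f,g\in L_2(\mathbb R)$. Then $[af,g]=a[f,g]$ and $[g,f]=[f,g]^*$. The shifts of $\phi_1,\dots,\phi_r$ are orthonormal exactly when $[\phi_i,\phi_j]=\delta_{ij}$.

A *lattice* is a free $\Lambda$-module of finite rank with a $\Lambda$-valued Hermitian form whose Gram matrix is positive definite on the unit circle $\mathbb T$. A *mirror* is an additive involution $\rho$ with
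$$\rho(af)=a^*\rho f,\qquad [\rho f,\rho g]=[f,g]^*.$$
The maps $f\mapsto\pm\check f$ are examples.

We begin with four auxiliary results. The first assertion of Lemma 1 is known [10]. Its second assertion uses support reduction by elementary paraunitary factors, the technique applied to symmetric matrix extension by Han and Zhuang [9].

**Lemma 1.** *A lattice with constant Gram determinant has an orthonormal basis. If it has a mirror $\rho$, the basis can be chosen so that $\rho\phi_\ell=\pm z^{n_\ell}\phi_\ell$ with $n_\ell\in\mathbb Z$.*

*Proof.* By the matrix Fejér–Riesz theorem, a real Laurent polynomial matrix that is positive definite on $\mathbb T$ equals $AA^*$ for a square real polynomial matrix $A$ (see [10]). Apply this to the Gram matrix. Then $\det A$ is a unit of $\Lambda$, and changing basis by $A^{-1}$ gives an orthonormal basis $\Phi$.

Write $\rho\Phi=J\Phi$. Then $JJ^*=I$ and $J(1/z)J(z)=I$, so $J^T=J$. Let $J=\sum_{k=a}^bJ_kz^k$ and suppose $b-a\ge2$. The two highest coefficients of $JJ^*=I$ give
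$$J_bJ_a=0,\qquad J_bJ_{a+1}+J_{b-1}J_a=0.$$
Let $\Pi$ be the orthogonal projection onto the range of $J_b$. These relations imply $\Pi J_a=J_a\Pi=0$ and $\Pi J_{a+1}\Pi=0$. Replacing $\Phi$ by the orthonormal basis $(I-\Pi+z\Pi)\Phi$ replaces $J$ by
$$(I-\Pi+z^{-1}\Pi)\,J\,(I-\Pi+z^{-1}\Pi),$$
whose exponents lie in $[a,b-1]$.

By repetition we reach $J=J_az^a+J_{a+1}z^{a+1}$, where the two coefficients are real symmetric matrices with product zero. One constant orthogonal change of basis diagonalizes both. The diagonal entries of $J$ are then $\pm z^a$ or $\pm z^{a+1}$. ∎

The next lemma turns an inequality for a norm into an equality, while preserving symmetry.

**Lemma 2.** *Let $f_0,g,t$ belong to a lattice, with $[t,g]=1$. Let $\tau=\tau^*\in\Lambda$ satisfy $[f_0,f_0]<\tau$ on $\mathbb T$.*

1. *There is $f\in f_0+\Lambda g+\Lambda t$ with $[f,f]=\tau$.*
2. *Suppose that $\rho$ is a mirror, $\rho f_0=f_0$ and $[g,\rho g]=0$. Then there is $f\in f_0+\Lambda g+\Lambda t+\Lambda\rho g+\Lambda\rho t$ with $\rho f=f$ and $[f,f]=\tau$.*

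*Proof.* In case 1 put $\nu=1$ and $Sf=f$. In case 2 put $\nu=2$ and $Sf=f+\rho f$. Since $[t,g]=1$, the polynomial $p=[g,g]$ is positive on $\mathbb T$. Write $p=p_+p_+^*$, where $p_+$ is a real polynomial with all zeros in $0<|z|<1$.

By the Chinese remainder theorem, there is a real linear map $y\mapsto a_y$ from the finite-dimensional space $\Lambda/(p_+)$ to $\Lambda$ such that
$$a_y\equiv y\pmod{p_+},\qquad a_y\equiv0\pmod{p_+^*}.$$
Multiplication by $1-\theta p$, with $\theta\in\Lambda$, preserves these congruences. Taking $\theta$ uniformly close to $1/p$ on $\mathbb T$, we can make $a_y$ arbitrarily small on $\mathbb T$, uniformly for $y$ in a given bounded set. Define
$$f_y=f_0+S(a_yt),\qquad A_y=[f_y,g],\qquad P_y=A_yA_y^*+\frac p\nu\big(\tau-[f_y,f_y]\big).$$
Then $A_y\equiv A_0+y\pmod{p_+}$, and $P_0>0$ on $\mathbb T$.

When $P_y>0$ on $\mathbb T$, write $P_y=h_yh_y^*$, where $h_y$ is the real polynomial without zeros in $|z|\le1$ given by
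$$h_y(z)=\exp\Big(\frac1{4\pi}\int_0^{2\pi}\frac{e^{i\xi}+z}{e^{i\xi}-z}\log P_y(e^{i\xi})\,d\xi\Big),\qquad |z|<1.$$
The class of $h_y$ modulo $p_+$ is determined by finitely many derivatives inside the disc. It therefore depends continuously on $P_y$ in the supremum norm on $\mathbb T$, independently of the degree of $P_y$.

Let $\mathcal B$ be a closed ball in $\Lambda/(p_+)$ centered at the class of $h_0-A_0$. If the $a_y$ are small enough for $y\in\mathcal B$, then $y\mapsto h_y-A_0$ is a continuous map of $\mathcal B$ into itself. Brouwer's theorem gives $y$ with
$$h_y\equiv A_y\pmod{p_+}.$$
Now $h_yh_y^*\equiv A_yA_y^*\pmod p$, and $h_y$ is invertible modulo $p_+$. Hence $h_y^*\equiv A_y^*\pmod{p_+}$, that is, $h_y\equiv A_y\pmod{p_+^*}$. Consequently $\alpha=(h_y-A_y)/p$ belongs to $\Lambda$.

Put $f=f_y+S(\alpha g)$. Using $\rho f_y=f_y$ and $[g,\rho g]=0$ in case 2, we obtain
$$[f,f]-[f_y,f_y]=\nu(\alpha^*A_y+\alpha A_y^*+p\alpha\alpha^*)=\frac\nu p(h_yh_y^*-A_yA_y^*)=\tau-[f_y,f_y].$$
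This proves both assertions. ∎

We now introduce the spline lattices. Let $B$ be the cardinal B-spline of order $m$ on $[0,m]$ and put $E=[B,B]$. This Euler–Frobenius polynomial is positive on $\mathbb T$ and on $(0,\infty)$, and all its zeros are simple and negative [13].

Fix $q\ge1$ and put $N=qd$. Let $M\subset L$ be the real linear spans of $\{B(q\cdot-i)\}_{i\in\mathbb Z}$ and $\{B(N\cdot-i)\}_{i\in\mathbb Z}$. They are lattices of ranks $q$ and $N$, invariant under $f\mapsto\check f$. Let $W$ be the orthogonal complement of $M$ in $L$. The B-spline basis of $M$ has Gram determinant
$$\Delta(z)=q^{-q}\prod_{u^q=z}E(u).$$
At most one $q$th root of a given number is negative. Hence the zeros of $\Delta$ are real, simple and off $\mathbb T$.

Let $f^\perp$ be the component of $f\in L$ orthogonal to $M$, computed over $\mathbb R(z)$. Put
$$D(f,g)=\Delta\,[f^\perp,g^\perp],\qquad \beta(f,g)=[f,\check g].$$
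By the Schur complement formula, $D$ takes values in $\Lambda$, and $D(f,f)$ is the Gram determinant of the basis of $M$ followed by $f$. The form $\beta$ is symmetric and $\Lambda$-bilinear, and $W$ is also the $\beta$-orthogonal complement of $M$.

**Lemma 3.** *The modules $M$ and $W$ are direct summands of $L$, and the following hold.*

1. *At each zero $\zeta$ of $\Delta$, there is a nonzero real linear functional $\lambda_\zeta$ on $L/(z-\zeta)L$ such that $D(f,\check f)(\zeta)=(-1)^{m+1}\lambda_\zeta(f)^2$.*
2. *If $q(d-1)\ge2$, the values of $D$ have no common zero in $\mathbb C\setminus\{0\}$.*
3. *If $q(d-1)\ge3$, the matrix of $\beta$ on $W$ is nonsingular at every nonreal $\zeta$ and indefinite at every real $\zeta\ne0$.*

*Proof.* Let $w$ be the shift by $1/N$, so $z=w^N$, and identify $a(w)B(N\cdot)$ with $a$. Then
$$L=\mathbb R[w^{\pm1}],\qquad M=b\,\mathbb R[w^{\pm d}],\qquad b=(1+w+\dots+w^{d-1})^m.$$
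Since $B(-x)=B(x+m)$, we have $\beta=\sum_{u^q=z}\beta_u$, where
$$\beta_u(a,a')=N^{-2}\sum_{w^d=u}a(w)a'(w)w^mE(w). \tag{2.1}$$
As $b$ represents a multiple of $B(q\cdot)$, we also have $\beta_u(b,b)=\kappa u^mE(u)$ with a constant $\kappa>0$.

At $z=\zeta$, the module $L$ specializes to the $\beta$-orthogonal sum of spaces $L_u$, $u^q=\zeta$. Here $L_u$ consists of the complex functions on the $d$th roots of $u$, with the diagonal form (2.1). At most one diagonal weight vanishes in the whole sum.

If $u\ne1$, then $b$ has no zero coordinate in $L_u$. If $u=1$, then $b(1)E(1)\ne0$. Thus $b$ is never in the radical of $L_u$. The inclusion $M\to L$ and the pairing of $L$ with $M$ therefore have rank $q$ at every $\zeta\ne0$. It follows that $M$ and $W$ are direct summands, and that $W$ specializes to the sum of the hyperplanes $W_u=b^\perp\subset L_u$.

For item 1, let $\zeta=u_0^q$ with $E(u_0)=0$. Letting $z\to\zeta$ in
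$$D(f,\check f)=\Delta\Big(\beta(f,f)-\sum_{u^q=z}\frac{\beta_u(f,b)^2}{\beta_u(b,b)}\Big)$$
gives
$$D(f,\check f)(\zeta)=-\frac{\beta_{u_0}(f,b)^2}{\kappa q^qu_0^m}\prod_{u^q=\zeta,\ u\ne u_0}E(u).$$
The product is positive, because the remaining roots are positive or occur in conjugate pairs. Since $u_0<0$, item 1 follows.

Item 1 implies item 2 at the zeros of $\Delta$. At any other point, $L$ specializes to the orthogonal direct sum of the specializations of $M$ and $W$. Its radical has dimension at most one, so $\beta$ cannot vanish on the second summand, which has dimension $q(d-1)\ge2$.

For item 3, if $u$ is nonreal then $L_u$ is nondegenerate and $\beta_u(b,b)\ne0$. Hence $W_u$ is nondegenerate, which settles nonreal $\zeta$. For real $\zeta$, the real vectors are those with $a(\bar w)=\overline{a(w)}$. There are three cases.

- Some $q$th root $u$ of $\zeta$ is nonreal. Then the form contains $2\operatorname{Re}\beta_u$ on the complex space $W_u$, which is indefinite.
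- Some $q$th root $u$ is positive and $d\ge3$. A conjugate pair of roots of $w^d=u$ contributes one positive and one negative square to $L_u$, and the positive root contributes a positive square. Since $\beta_u(b,b)>0$, the space $W_u$ is indefinite.
- Otherwise $q=1$, $\zeta<0$ and $d\ge4$. There are at least two conjugate pairs of roots. Thus $L_\zeta$ has at least two squares of each sign, and every hyperplane is indefinite. ∎

**Lemma 4.** *If $q(d-1)\ge3$, there are $g,t\in W$ with $[g,\check g]=0$ and $[t,g]=1$.*

*Proof.* Witt's theorem [14] states that a nondegenerate quadratic form over $\mathbb R(z)$ in at least three variables has a nontrivial zero if it is indefinite at all but finitely many real points. By Lemma 3, there is $g_0\in W\setminus\{0\}$ with $\beta(g_0,g_0)=0$.

Let $\zeta$ be one of the finitely many points where $\beta|_W$ is singular. It is real, and the form at $\zeta$ is indefinite. By Hensel's lemma, $W\otimes\mathbb R[[z-\zeta]]$ has an orthogonal summand with a basis $e,e'$ such that
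$$\beta(e,e)=\beta(e',e')=0,\qquad \beta(e,e')=1.$$
Consider $e'$ and the vectors $e+y-\frac12\beta(y,y)e'$, with $y$ in the complementary summand. They are isotropic, their values at $\zeta$ lie outside the radical, and they span the module. So one of them, say $h_\zeta$, satisfies $\beta(g_0,h_\zeta)\ne0$.

Choose $h\in W$ agreeing with each $h_\zeta$ to sufficiently high order. The vector
$$2\beta(g_0,h)h-\beta(h,h)g_0$$
is isotropic and agrees to high order with $2\beta(g_0,h_\zeta)h_\zeta$. Divide it by the greatest common divisor of its coordinates to obtain $g$. Then $g$ vanishes nowhere, and at each singular point $g(\zeta)$ is proportional to $h_\zeta(\zeta)$.

The values of $\beta(\cdot,g)$ on $W$ therefore have no common zero. Hence $\beta(t_0,g)=1$ for some $t_0\in W$, and we take $t=\check t_0$. ∎

*Proof of sufficiency and of item 3 in Theorem 1.* Put $r=s/(d-1)$ and $q=r-1$, so that $q(d-1)=s-d+1$. Following the idea of [4, 7], we enlarge $M$ inside its refinement $L$. We seek $f\in L$ with
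$$D(f,f)=1. \tag{2.2}$$

Suppose $s\ge d+1$. The module $L/M$ with the form $D$ is a lattice. By Lemma 3(2) and the Smith normal form, it contains $g,t$ with $D(t,g)=1$. Lemma 2(1), with $f_0=0$ and $\tau=1$, gives (2.2).

Suppose $s\ge d+2$, and put $\rho f=(-1)^{m+1}\check f$. Choose $h\in L$ such that, for each zero $\zeta$ of $\Delta$ with $|\zeta|<1$,
$$\lambda_\zeta(h)=1,\qquad h\in(z-\zeta^{-1})L.$$
Put $f_0=h+\rho h$. By Lemma 3(1), $D(f_0,f_0)$ equals $1$ at these zeros, and hence also at their reciprocals. Thus $D(f_0,f_0)\equiv1\pmod\Delta$.

Multiply $f_0$ by $1-\theta\Delta$, with $\theta=\theta^*\in\Lambda$ close to $1/\Delta$ on $\mathbb T$. This preserves the congruence and the relation $\rho f_0=f_0$, and makes $D(f_0,f_0)<1$ on $\mathbb T$. Set
$$\tau=[f_0,f_0]+\frac{1-D(f_0,f_0)}\Delta\in\Lambda. \tag{2.3}$$
Lemmas 4 and 2(2) give $f\in f_0+W$ with $\rho f=f$ and $[f,f]=\tau$. Since $f$ and $f_0$ have the same projection onto $M$,
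$$D(f,f)=D(f_0,f_0)+\Delta\big([f,f]-[f_0,f_0]\big)=1.$$

In either case, $U=M+\Lambda f$ is a lattice of rank $r$ with constant Gram determinant. By Lemma 1 it has an orthonormal basis $\Phi$. Moreover
$$U\subset L\subset U_1:=\{h(d\cdot):h\in U\},$$
so $\Phi$ is refinable. The lattice $U_1$ has the orthonormal basis $\sqrt d\,\phi_\ell(d\cdot-i)$, $0\le i<d$. The orthogonal complement of $U$ in $U_1$ therefore has rank $(d-1)r=s$ and constant Gram determinant. Let $\Psi$ be an orthonormal basis of it. In the second case both lattices are invariant under $\rho$, so Lemma 1 provides $\Phi$ and $\Psi$ satisfying (1.1) with integer $c_\ell$.

The closure of $U$ lies between the cardinal spline spaces generated by $M$ and $L$. Its nested dilates thus have dense union and trivial intersection, and $\Psi$ is an orthonormal $d$-multiwavelet. Finally, $\Psi$ is orthogonal to all $B(q\cdot-i)$, which reproduce the polynomials of degree less than $m$. Hence it has $m$ vanishing moments. ∎

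The symmetric construction can be summarized as follows.

**Algorithm 1.**

- **Input:** $d,m,r$ with $(r-1)(d-1)\ge3$.
- **Initialization:** Form $M,L,W$ with $q=r-1$. Construct $f_0$ and $\tau$ as in (2.3), and $g,t$ by Lemma 4.
- **Factorization:** Solve the finite-dimensional fixed point equation of Lemma 2 to obtain $f$.
- **Support reduction:** Apply Lemma 1 to $U=M+\Lambda f$ and to its complement in $U_1$.
- **Output:** Real orthonormal spline vectors $\Phi$ and $\Psi$ with symmetry.

**Example 1.** For $m=r=2$, the projection device of [4] gives short solutions. Let $H(x)=\max(1-|x|,0)$, and let $f$ be a real linear spline on $[0,1]$ with knots in $d^{-1}\mathbb Z$. Put $\phi_1=f/\|f\|$, and let $\phi_2$ be the normalization of
$$H-\langle H,\phi_1\rangle\phi_1-\langle H,\phi_1(\cdot+1)\rangle\phi_1(\cdot+1).$$
Their shifts are orthonormal exactly when $6\langle x,f\rangle\langle1-x,f\rangle=\|f\|^2$. This holds for
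$$d=3:\quad f=H(3\cdot-1)+\tfrac{7+\sqrt{33}}4H(3\cdot-2),$$
$$d=4:\quad f=H(4\cdot-1)+\tfrac{10+8\sqrt2}7H(4\cdot-2)+H(4\cdot-3).$$
The second pair has symmetry. The next section shows that no real pair with symmetry exists for $d=3$.

## 3. Proof of Necessity

From now on $\Lambda=\mathbb C[z,z^{-1}]$, $K=\mathbb C(z)$ and $\omega=z+z^{-1}$. Let $\mathcal C$ be the module of compactly supported $L_2$ functions. Let $\mathcal P$ be the module of piecewise polynomials that have finitely many knots and vanish near $-\infty$. It is free on the truncated powers
$$e_{c,k}(x)=\frac{(x-c)_+^{k-1}}{(k-1)!},\qquad 0\le c<1,\quad k\ge1.$$
We call $k$ the order and use the same notation for all real $c$, so $e_{c+1,k}=ze_{c,k}$. Continuous functions involve only orders $k\ge2$, and splines of order $m$ involve only $k=m$.

Put $Tf=f(\cdot/d)$. Since $(1-z)^ke_{c,k}\in\mathcal C$, the bracket, the reflection and $T$ extend to $K\otimes\mathcal P$. There
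$$T(af)=a(z^d)Tf,\qquad Te_{c,k}=d^{1-k}e_{dc,k},\qquad \check e_{c,k}=(-1)^ke_{-c,k}.$$
The last identity holds because the two functions differ by a polynomial, which a power of $1-z$ annihilates. Together with the convolution formula $e_{a,k}*e_{b,l}=e_{a+b,k+l}$, it gives the expansion at $z=0$
$$[e_{a,k},e_{b,l}]=\frac{(-1)^l}{(k+l-1)!}\sum_{n\in\mathbb Z}(n+b-a)_+^{k+l-1}z^n. \tag{3.1}$$

Let $\Psi$ be an orthonormal $d$-multiwavelet with $s$ continuous entries in $\mathcal P\cap\mathcal C$. Let $V$ be the closed span of its wavelets at scales $j<0$, and put $U=V\cap\mathcal C$. The following lemma is a form of Lemarié-Rieusset's theorem [12] on the existence of scaling functions.

**Lemma 5.** *The module $U$ is contained in $\mathcal P$ and involves only the orders occurring in $\Psi$. It is free of rank $r=s/(d-1)$ and has nonzero constant Gram determinant. Moreover $TU\subset U$, and if $f\in\mathcal C$ and $pf\in U$ for some nonzero $p\in\Lambda$, then $f\in U$.*

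*Proof.* Clearly $TV\subset V$. The complement of $V$ is spanned by the scales $j\ge0$, so it is shift-invariant. The supports at those scales have bounded diameter. Hence the projection $P$ onto $V$ commutes with $z$ and maps $\mathcal C$ into $U$. If $pf\in U$, then $p(f-Pf)=0$, so $f\in U$.

Elements of $\mathcal C$ are independent over $\Lambda$ exactly when their Gram determinant is not identically zero. In that case their fibers $(\hat f(\xi+2\pi k))_{k\in\mathbb Z}$ are independent for almost every $\xi$. The dimension of the fiber space of $V$ is (see [1])
$$\sum_{\ell}\sum_{j\ge1}\sum_{k\in\mathbb Z}|\hat\psi_\ell(d^j(\xi+2\pi k))|^2,$$
whose mean value is $s/(d-1)$. The submodule $U_0\subset U$ generated by the $T^j\psi_\ell$, $j\ge1$, is dense in $V$. So this dimension equals the rank of $U_0$ almost everywhere, and it bounds the rank of $U$. Both ranks are therefore $s/(d-1)$.

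For $f\in U$ we now have $pf\in U_0$ for some $p\ne0$. Expanding $1/p$ at $z=0$ expresses $f$ as a locally finite sum of shifts of $pf$. Hence $f\in\mathcal P$, with the stated orders. A submodule of finite rank in $\mathcal P$ involves finitely many basis elements, so $U$ has a basis $f_1,\dots,f_r$.

Suppose its Gram matrix is singular at some $\zeta\ne0$. Then a nontrivial constant combination $f$ of the $f_j$ satisfies $[f,g](\zeta)=[f,Pg](\zeta)=0$ for all $g\in\mathcal C$. Write $f=\sum z^nh_n$ with each $h_n$ supported in $[0,1]$. It follows that $\sum\zeta^nh_n=0$. Thus $f=(z-\zeta)f'$ with $f'\in\mathcal C$, and so $f'\in U$. This is impossible for a nontrivial constant combination of a basis. The Gram determinant is therefore a monomial, and being $*$-invariant it is constant. ∎

In particular $d-1$ divides $s$. Let $X$ be the $K$-span of $U$ in $K\otimes\mathcal P$. It has dimension $r$, and $TX\subset X$.

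**Lemma 6.** *Every $\Lambda$-basis of $X\cap\mathcal P$ has Gram determinant*
$$\gamma\,(2-\omega)^{-\mu},\qquad \gamma\in\mathbb C\setminus\{0\}, \tag{3.2}$$
*where $\mu\ge k$ whenever $e_{c,k}\in X$. Consequently, $X$ is not spanned by truncated powers of a single order, nor by two truncated powers $e_{0,k},e_{0,l}$ with $k<l$.*

*Proof.* Send $f\in X\cap\mathcal P$ to the polynomial with which it agrees near $+\infty$. By Lemma 5 the kernel is $U$. The image is finite-dimensional and shift-invariant, so it consists of the polynomials of degree less than some $\mu$. Clearly $\mu\ge k$ if $e_{c,k}\in X$. Since $1-z$ is nilpotent on the image, the inclusion $U\subset X\cap\mathcal P$ has determinant $(1-z)^\mu$ up to a unit. This proves (3.2), which has a zero of order $\mu$ at $z=0$.

Suppose $X$ is spanned by $e_{c_i,k}$ with $0\le c_1<\dots<c_r<1$. By (3.1), the constant term of their Gram matrix is strictly upper triangular with nonzero superdiagonal. Its only nonzero cofactor is that of the $(r,1)$ entry. The coefficient of $z$ in that entry is a nonzero multiple of $(1+c_1-c_r)^{2k-1}$. So the determinant has a simple zero at $z=0$, whereas $\mu\ge k\ge2$.

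For $e_{0,k},e_{0,l}$ the determinant is
$$\pm\Big(\frac1{(2k-1)!\,(2l-1)!}-\frac1{((k+l-1)!)^2}\Big)z^2+O(z^3).$$
The coefficient is nonzero by strict log-convexity of the factorial, whereas $\mu\ge l\ge3$. ∎

The next lemma restricts the knots. For related classifications of refinable splines and spline vectors, see [8, 11].

**Lemma 7.** *There is a chain $X=X_0\supsetneq\dots\supsetneq X_n=Y\ne0$, with $n\ge0$ and $TX_i\subset X_{i+1}$, such that $Y$ is spanned by truncated powers whose indices are permuted by $(c,k)\mapsto(dc\bmod1,k)$.*

*Moreover, if $Z$ is spanned by truncated powers and $Tf\in Z$, then $f$ involves only those $e_{c,k}$ for which $e_{dc,k}\in Z$.*

*Proof.* Let $X_{i+1}$ be the $K$-span of $TX_i$. These spaces decrease and are nonzero, so they stabilize at some $Y$. The finite set of indices occurring in $Y$ is contained in its own image, and is therefore permuted. Choose $j\ge1$ such that multiplication by $Q=d^j$ fixes all these knots modulo $1$. Then
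$$T^je_{c,k}=Q^{1-k}z^{(Q-1)c}e_{c,k}.$$

Take a vector $f$ in the reduced echelon basis of $Y$, with pivot $e_{c,k}$. Since $T^jf\in Y$ vanishes at the other pivots, it is a multiple of $f$. If $a\in K$ is the coefficient of another $e_{c',k'}$ in $f$, this says
$$a(z^Q)Q^{-k'}z^{(Q-1)c'}=a(z)Q^{-k}z^{(Q-1)c}.$$
If $a\ne0$, comparison of orders at $z=0$ gives $c-c'\in\mathbb Z$, so $c=c'$. Comparison of the lowest coefficients then gives $k=k'$, a contradiction. Hence $f=e_{c,k}$.

For the last assertion, $T$ sends $e_{(c+i)/d,k}$ to $d^{1-k}z^ie_{c,k}$ for $0\le i<d$. A relation $\sum_{i=0}^{d-1}a_i(z^d)z^i=0$ forces every $a_i$ to vanish, so no cancellation can occur. ∎

*Proof of necessity in Theorem 1(1).* We must exclude $r=1$ and $(d,r)=(2,2)$. If $r=1$, then $X=Y$ is spanned by one truncated power.

Let $d=r=2$. If $X=Y$, it is spanned either by $e_{0,k},e_{0,l}$ or by $e_{1/3,k},e_{2/3,k}$. Otherwise $Y=Ke_{0,k}$, and $X$ is spanned by $e_{0,k},e_{1/2,k}$. Every possibility contradicts Lemma 6. ∎

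*Proof of necessity in Theorem 1(2).* Suppose that $\Psi$ is real, has symmetry and consists of splines of order $m$. It remains to exclude $s=d+1$, that is, $(d,r)=(2,3)$ and $(d,r)=(3,2)$. Write $e_c=e_{c,m}$.

**Reduction to one identity.** By Lemma 6, $X\ne Y$. Lemma 7 then shows that $X$ is a hyperplane in the span of $r+1$ truncated powers, in one of the following ways.

| Case | $d$ | knots of the ambient space | $X$ contains $e_c$ for | $N$ |
|---|---|---|---|---|
| (a) | 2 | $-\frac14,\ 0,\ \frac14,\ \frac12$ | $c=0,\frac12$ | 4 |
| (b) | 2 | $-\frac13,\ -\frac16,\ \frac16,\ \frac13$ | $c=\pm\frac13$ | 6 |
| (c) | 3 | $c_0,\ c_0+\frac13,\ c_0+\frac23$ | $c=c_0\in\{0,\frac12\}$ | 3 |

Indeed, for $d=2$ and $\dim Y=1$, the space $X_{n-1}$ is spanned by $e_0,e_{1/2}$ and $X=X_{n-2}$, giving (a). For $d=2$ and $\dim Y=2$ we get (b), and for $d=3$ we get (c). The number $N$ is a common denominator of the knot differences.

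By (1.1), $V$ is invariant under a reflection $x\mapsto c-x$ with $(d-1)c\in\mathbb Z$. In case (c), preservation of the knots also forces $3c\in\mathbb Z$. Thus $c\in\mathbb Z$ in every case, and $X$ is invariant under $f\mapsto\check f$. It is also invariant under conjugation of coefficients.

Write $X=\ker\lambda$, where the values of the $K$-linear functional $\lambda$ on the ambient basis are coprime real Laurent polynomials. Let $a,b$ be its values at the two knots not listed in the fourth column. The functional $f\mapsto\lambda(\check f)(1/z)$ has the same kernel and coprime values, so it is a monomial multiple of $\lambda$. The reflection is an involution and exchanges these two knots modulo $1$. Therefore
$$b=\sigma a,\qquad a=\sigma b,\qquad\text{where }(\sigma h)(z)=\varepsilon z^jh(1/z) \tag{3.3}$$
for some $\varepsilon=\pm1$ and $j\in\mathbb Z$.

Number the ambient knots $x_1<\dots<x_{r+1}$, and regard $\lambda$ as the column of its values $\lambda_i=\lambda(e_{x_i})$. Define
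$$G^{(m)}_{il}=-\sum_{n\in\mathbb Z}\big(N(n+x_l-x_i)\big)_+^{2m-1}z^n\ \in\ \mathbb Z[z^{\pm1},(1-z)^{-1}].$$
By (3.1), this is a constant multiple of the ambient Gram matrix. Complete a basis of $X\cap\mathcal P$ by a vector on which $\lambda$ equals $1$. Cramer's rule and (3.2) give
$$\lambda^*\operatorname{adj}(G^{(m)})\lambda=\gamma(2-\omega)^{-\mu},\qquad \gamma\ne0,\quad\mu\ge2. \tag{3.4}$$

For a prime $p$, extend the $p$-adic valuation to a valuation $v$ of $\mathbb C$ with $v(p)=1$. Extend it to $K$ by the Gauss rule $v(\sum h_kz^k)=\min_kv(h_k)$. It is invariant under $\sigma$, and $v(1\pm z)=0$. After multiplying $\lambda$ by a real constant, we have $v(a)=v(b)=0$.

**Cases (a) and (b).** Take $p=3$. Since $k^{2m-1}\equiv k\pmod3$ for integers $k$, we have $G^{(m)}\equiv G^{(1)}\pmod3$.

The matrix $G^{(1)}$ is $N$ times the Gram matrix of the unit steps at the knots. Put $x_{r+2}=x_1+1$, $\lambda_{r+2}=z\lambda_1$ and $\ell_i=N(x_{i+1}-x_i)\in\{1,2\}$. Consecutive differences of the steps are indicators of disjoint intervals, and passing to these differences has determinant $1-z$. Hence
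$$\lambda^*\operatorname{adj}(G^{(1)})\lambda=\frac{\prod_i\ell_i}{2-\omega}\,F,\qquad F=\sum_{i=1}^{r+1}\frac{(\lambda_i-\lambda_{i+1})(\lambda_i-\lambda_{i+1})^*}{\ell_i}.$$

In case (a), $F=4aa^*$, so $v(F)=0$. In case (b), (3.3) gives
$$F=aa^*+bb^*+\tfrac12(a-b)(a-b)^*=-\tfrac12\varepsilon z^{-j}(a^2+b^2-6ab).$$
Since $\sigma(a+\mathrm ib)=\mathrm i(a-\mathrm ib)$, the two factors of $a^2+b^2$ have the same valuation. Their sum is $2a$, so this valuation is zero. Again $v(F)=0$.

Thus (3.4) forces $v(\gamma)=0$ and
$$\gamma\equiv(2-\omega)^{\mu-1}F\prod_i\ell_i$$
as Laurent polynomials over the residue field. At $z=1$ the right side vanishes and the left side does not, a contradiction.

**Case (c).** Take $p=2$. Since $m\ge2$, the power $k^{2m-1}$ is congruent modulo $8$ to $k$ for odd $k$, and to $0$ for even $k$. Summing the series gives
$$G^{(m)}\equiv-\frac{(3z+3z^3)I+(1+5z^2)C+(5z+z^3)C^2}{(1-z^2)^2}\pmod8,\qquad C=\begin{bmatrix}0&1&0\\0&0&1\\z&0&0\end{bmatrix}.$$
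The adjugate of $g_0I+g_1C+g_2C^2$ is
$$(g_0^2-zg_1g_2)I+(zg_2^2-g_0g_1)C+(g_1^2-g_0g_2)C^2.$$
Consequently
$$(\omega^2-4)\operatorname{adj}(G^{(m)})\equiv4I+(z-3z^{-1})C+(z^{-2}-3)C^2\pmod8.$$
Substituting $\lambda=[0,a,b]^T$ in (3.4) and using (3.3), we obtain
$$\varepsilon z^j\gamma\,\frac{\omega^2-4}{(2-\omega)^\mu}=\omega\,(b^2-3a^2)+4z^{-1}(a^2-b^2)+R,\qquad v(R)\ge3. \tag{3.5}$$

We claim that the first term on the right has strictly the smallest valuation. For $h=b\mp\sqrt3\,a$ we have $\sigma h\pm\sqrt3\,h=-2a$, so $v(h)\le1$. Hence $v(b^2-3a^2)\le2$. This proves the claim when $v(a^2-b^2)>0$. If $v(a^2-b^2)=0$, then $v(b^2-3a^2)=0$, and the claim holds as well.

It follows that $v(\gamma)=v(b^2-3a^2)$. Divide (3.5) by $\gamma$ and pass to the residue field, which has characteristic $2$. We get
$$z^j\equiv\omega^{\mu-1}\,\frac{b^2-3a^2}{\gamma}.$$
The last factor reduces to a Laurent polynomial, and $\omega$ vanishes at $z=1$ in characteristic $2$. This contradiction completes the proof of Theorem 1. ∎

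## 4. Conclusions and Remarks

For every integer dilation $d\ge2$ and every order $m\ge2$, we have found all possible numbers of generators of a compactly supported orthonormal spline wavelet basis, both in general and for real-valued bases with symmetry. The module generated by an orthonormal refinable spline vector has all the properties used in Section 3. Such a vector of multiplicity $r$ therefore exists exactly when $(r-1)(d-1)\ge2$, and a real one with symmetry exists exactly when $(r-1)(d-1)\ge3$.

The lower bound in Theorem 1(1) allows multiple knots. The one in Theorem 1(2) is proved for splines with simple knots and for symmetry in the sense of (1.1). Our construction minimizes the number of generators but gives no bound on the lengths of their supports.
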